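\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{A\arabic{assumption}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Quasi-Monte Carlo for two-dimensional Euclidean field theory: Regularity and error analysis in the continuum limit}
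\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Path integrals in Euclidean quantum field theory are usually computed by Monte Carlo sampling, with an error of order $N^{-1/2}$ for $N$ samples. We show that quasi-Monte Carlo (QMC) methods improve this rate for an interacting field theory, and that the improvement survives the continuum limit. For the $P(\phi)_2$ models on a torus, including $\phi^4_2$ at any coupling, a randomly chosen rank-1 lattice rule has error $O(N^{-1+\delta})$ for every $\delta>0$, with a constant independent of the lattice spacing. A multilevel version computes continuum Schwinger functions to accuracy $\varepsilon$ in $O(\varepsilon^{-1-\delta})$ operations, below the Monte Carlo cost $\varepsilon^{-2}$. Both results rest on a regularity theorem: when the free field is expanded in a localised multiscale frame, the mixed derivatives of the Gibbs weight are $p$-summable for every $p>1$, uniformly in the ultraviolet cutoff.
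\end{abstract}

\section{Introduction}

On the torus $\T=\R^d/\Z^d$, $d\in\{1,2\}$, a Euclidean scalar field theory assigns to an observable $O$ the formal expectation
\begin{equation}\label{eq:formal}
S=\frac1Z\int O(\phi)\exp\Big(-\int_\T \tfrac12|\nabla\phi|^2+\tfrac12\kappa^2\phi^2+\wick{P(\phi)}\rd x\Big)\,\mathrm{D}\phi .
\end{equation}
Here $\kappa>0$, $P$ is a polynomial that is bounded below, and the colons denote Wick ordering. For $d=1$ this is the anharmonic oscillator. For $d=2$ it is the $P(\phi)_2$ theory \cite{Nel66,Sim74}, in which $\phi$ is a distribution and the interaction has to be renormalised. After regularisation at the length scale $2^{-L}$, the quantity \eqref{eq:formal} becomes a ratio
\begin{equation}\label{eq:ratio}
S_L=\frac{\E[O_Le^{-V_L}]}{\E[e^{-V_L}]}
\end{equation}
of Gaussian integrals in about $2^{dL}$ variables. The physical quantity is the limit as $L\to\infty$.

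The standard way to evaluate \eqref{eq:ratio} is Monte Carlo sampling. Multilevel Monte Carlo \cite{Gil08} moves most of the samples to coarse resolutions, but still needs about $\varepsilon^{-2}$ of them to reach an accuracy $\varepsilon$. Quasi-Monte Carlo (QMC) rules can converge at a rate close to $N^{-1}$ independently of the dimension, provided that the mixed derivatives of the integrand are suitably summable \cite{DKS13}. The two ideas can be combined \cite{GW09,KSS15}.

Jansen et al.\ \cite{JLAGM14} proposed the use of QMC for lattice field theory. They observed an improved, though not optimal, rate for the anharmonic oscillator, and left the extension to field theories as the goal. Later work turned to recursive integration, which is very effective for chains and for two-dimensional $U(1)$ gauge theory \cite{AGHJLV16,HJKLNS21}. Hartung et al.\ \cite[Section~1]{HJKLNS21} note that integrands with nearest-neighbour couplings probably do not have low effective dimension, and leave open whether QMC can usefully be applied to them directly. Multilevel Monte Carlo was developed for quantum mechanics in \cite{JMS20}, where the cost predicted for a two-dimensional field theory with second-order discretisation errors is $\varepsilon^{-2}$. See \cite{SKCJN26} for a recent multilevel sampler for $\phi^4_2$. We know of no earlier proof of a rate beyond Monte Carlo for \eqref{eq:ratio} with $d=2$ that is uniform in $L$.

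In this paper we settle this question for the models \eqref{eq:formal}. For every mass, every interaction $P$ and every $\delta>0$, we prove that an $N$-point randomised lattice rule $Q_N$ satisfies
\begin{equation}\label{eq:intro}
\sup_{L\ge1}\ \E\big|Q_N(O_Le^{-V_L})-\E[O_Le^{-V_L}]\big|\le C N^{-1+\delta}
\end{equation}
(Theorem~\ref{thm:single}). This holds in particular for the usual nearest-neighbour action, and the generating vector can be drawn at random. We then give a multilevel algorithm that computes the continuum limit $S$ to accuracy $\varepsilon$ at a total cost of $O(\varepsilon^{-1-\delta})$ (Theorem~\ref{thm:multi} and Corollary~\ref{cor:cost}).

The main step is Theorem~\ref{thm:reg}, which bounds all mixed first derivatives of $e^{-V_L}$ at once. Localised expansions are known to be advantageous for PDEs with lognormal coefficients \cite{BCDM17,HS19}. There are also complexity bounds for Feynman--Kac integrals \cite{PWW00}, and lattice rule bounds for SDEs that are uniform in the time step \cite{ODY26}. In those problems the Gaussian input is a function. For $d=2$ our expansion has terms of the same size on every scale, and it diverges pointwise. Summability comes instead from the small volume occupied by each term, and it has to be proved in the presence of large fields, which only the interaction controls.

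We use several ideas from constructive field theory. These are Nelson's stability argument \cite{Nel66}, expansions in localised modes \cite{BF82}, and the perturbative integration of one scale at a time \cite{BCG78}. The absorption of mixed terms into the potential energy and the Cameron--Martin norm is modelled on \cite{BG20}.

All our results concern a fixed finite volume. The constants depend on the volume and on the coupling, and we do not track this dependence. We do not claim that the exponent $1$ is optimal among all algorithms. For $d=1$, in particular, transfer operator methods are faster.

Section~\ref{sec:background} introduces the models and the quadrature rules, and Section~\ref{sec:alg} states the algorithms and their error bounds. The regularity theorem is proved in Section~\ref{sec:reg} and applied in Section~\ref{sec:err}. Two lemmas needed for it are proved in the appendix.

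\section{Mathematical background}\label{sec:background}

The unit torus is no restriction, since the side length can be scaled into $\kappa$ and $P$. We write $|x|$ for the distance from $x\in\T$ to $0$ in the maximum norm, and $\T_\ell=(2^{-\ell}\Z/\Z)^d$ for the grid of spacing $2^{-\ell}$. The data are as follows.

\begin{assumption}\label{asm}\hfill
\begin{enumerate}
\item The interaction is $\sum_{r=0}^m g_r(x)\,\wick{\phi(x)^r}$, where $m\ge2$ is even, $g_m>0$ is a constant, and $g_0,\dots,g_{m-1}$ are real Lipschitz functions on $\T$.
\item The observable is a product of $n\ge0$ factors $\int f_i\,\wick{\phi^{r_i}}$, where $1\le r_i<m$ and the $f_i$ are real Lipschitz functions on $\T$.
\end{enumerate}
\end{assumption}

Taking all $r_i=1$ gives the Schwinger functions. Constants $C,c>0$ may depend on $d,\kappa,m,n,g_m$, on bounds for the other data, and on exponents that have been fixed. They never depend on $L$, on the level $\ell$, or on $N$.

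\subsection{Multiscale expansion of the free field}

Fix a smooth even function $\chi:\R^d\to[0,1]$ that equals $1$ on $[-\frac18,\frac18]^d$, has compact support in $(-\frac14,\frac14)^d$, and is such that $\sqrt{1-\chi^2}$ is smooth. The cosine of a suitable smooth function has these properties. Put
\[
\chi_0=\chi,\qquad \chi_\ell(k)=\chi(2^{-\ell}k)\sqrt{1-\chi(2^{1-\ell}k)^2}\quad(\ell\ge1).
\]
Then $\sum_{\ell\le j}\chi_\ell(k)^2=\chi(2^{-j}k)^2$. For $L\ge1$ we treat two regularisations together.

\begin{description}
\item[Momentum cutoff.] The domain is $D=\T$ with Lebesgue measure $\mu$. The frequencies are $k\in\Z^d$, and $\omega(k)=\kappa^2+4\pi^2\sum_ik_i^2$.
\item[Lattice.] The domain is $D=\T_L$ with normalised counting measure $\mu$. The frequencies are $k\in\Z^d\cap(-2^{L-1},2^{L-1}]^d$, and $\omega(k)=\kappa^2+4^{L+1}\sum_i\sin^2(\pi2^{-L}k_i)$. On the last level we replace $\chi_L$ by $\sqrt{1-\chi(2^{1-L}k)^2}$, so that $\sum_{\ell\le L}\chi_\ell^2=1$.
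\end{description}

Let $\Lambda_\ell=\{\ell\}\times\T_\ell$ and $\Lambda=\bigcup_{\ell\le L}\Lambda_\ell$. With $\Psi_\ell=\chi_\ell\,\omega^{-1/2}$, define the real functions
\begin{equation}\label{eq:frame}
\psi_\lambda(x)=2^{-d\ell/2}\sum_k\Psi_\ell(k)e^{2\pi\ri k\cdot(x-\xi)},\qquad\lambda=(\ell,\xi)\in\Lambda .
\end{equation}
This is a frame of Frazier--Jawerth type \cite{FJ85}. Let $\gamma$ be the standard Gaussian measure on $\R^\Lambda$, and for $y\sim\gamma$ set
\[
\phi_j(x)=\sum_{\ell\le j}\sum_{\lambda\in\Lambda_\ell}y_\lambda\psi_\lambda(x),\qquad 0\le j\le L .
\]
Distinct frequencies in the support of $\Psi_\ell$ are distinct modulo $2^\ell$. Hence level $\ell$ has the covariance
\[
\sum_{\lambda\in\Lambda_\ell}\psi_\lambda(x)\psi_\lambda(x')=G_\ell(x-x'),\qquad G_\ell(x)=\sum_k\Psi_\ell(k)^2e^{2\pi\ri k\cdot x}.
\]
So $\phi_L$ is a smoothly cut off free field in the first case, and exactly the nearest-neighbour lattice free field in the second. It depends on $|\Lambda|\le2^{dL+1}$ variables, and its grid values can be computed by FFTs in $O(L2^{dL})$ operations. We write $\|\cdot\|_s$ for the norm of $L^s(\mu)$ and $\|\cdot\|_{L^q}$ for that of $L^q(\gamma)$.

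\begin{lemma}\label{lem:frame}
For $\lambda\in\Lambda_\ell$ there are functions $e_\lambda\ge0$ such that, for all $x,z\in D$,
\begin{gather}
|\psi_\lambda(x)|\le e_\lambda(x),\quad
|\psi_\lambda(x+z)-\psi_\lambda(x)|\le\min(1,2^\ell|z|)\big(e_\lambda(x)+e_\lambda(x+z)\big),\label{eq:psi}\\
\int e_\lambda\rd\mu\le C2^{-d\ell},\qquad\sum_{\lambda\in\Lambda_\ell}e_\lambda(x)\le C.\label{eq:e}
\end{gather}
Moreover, for every $K>0$ and $s\ge1$,
\begin{equation}\label{eq:G}
|G_\ell(x)|\le C_K(1+2^\ell|x|)^{-K},\qquad\|G_\ell\|_s\le C2^{-d\ell/s}.
\end{equation}
\end{lemma}

\begin{proof}
The support of $\Psi_\ell$ contains $O(2^{d\ell})$ frequencies. On it, $\omega\ge c4^\ell$ and $|\partial^\beta\omega|\le C_\beta2^{\ell(2-|\beta|)}$, so $|\partial^\beta\Psi_\ell|\le C_\beta2^{-\ell(1+|\beta|)}$. On the last lattice level this holds for the $2^L$-periodic extension of $\Psi_L$, which is smooth. Repeated summation by parts in $k$ gives
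\[
|\psi_{\ell,\xi}(x)|\le C_K2^{\ell(d/2-1)}(1+2^\ell|x-\xi|)^{-K},\qquad
|G_\ell(x)|\le C_K2^{\ell(d-2)}(1+2^\ell|x|)^{-K}.
\]
Except on the last lattice level, $\psi_\lambda$ is a trigonometric polynomial on $\T$, and $2^{-\ell}\nabla\psi_\lambda$ obeys the same bound as $\psi_\lambda$.

Since $d\le2$, we can take $e_\lambda(x)=C(1+2^\ell|x-\xi|)^{-3}$. The difference bound in \eqref{eq:psi} follows from the size bound if $2^\ell|z|\ge1$, which covers the last lattice level, and from the gradient bound otherwise. The remaining estimates follow by summing or integrating these decay bounds.
\end{proof}

\subsection{Wick powers and the interaction}

Let $\mathrm{He}_r(\,\cdot\,;v)$ be the monic Hermite polynomial for the variance $v$. Define $\wick{\phi_j^r}=\mathrm{He}_r(\phi_j;v_j)$, where $v_j=\sum_{\ell\le j}G_\ell(0)\le C(j+1)$. The integrands in \eqref{eq:ratio} are built from
\[
V_L=\sum_{r=0}^m\int g_r\,\wick{\phi_L^r}\rd\mu,\qquad
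O_L=\prod_{i=1}^nO_{L,i},\qquad O_{L,i}=\int f_i\,\wick{\phi_L^{r_i}}\rd\mu .
\]
We need three standard facts \cite[Chapters~3 and 5]{Jan97}. The first is the addition formula
\begin{equation}\label{eq:add}
\mathrm{He}_r(t+t';v+v')=\sum_{i=0}^r\binom ri\mathrm{He}_{r-i}(t;v)\,\mathrm{He}_i(t';v'),\qquad\mathrm{He}_i(t';0)=t'^{\,i}.
\end{equation}
The second is Wick's formula. For jointly Gaussian centred variables $\zeta_1,\dots,\zeta_i$,
\begin{equation}\label{eq:wick}
\E\prod_{b=1}^i\frac{\wick{\zeta_b^{r_b}}}{r_b!}=\sum_\nu\prod_{b<b'}\frac{(\E\zeta_b\zeta_{b'})^{\nu_{bb'}}}{\nu_{bb'}!},
\end{equation}
where $\nu$ runs over the loopless multigraphs on $\{1,\dots,i\}$ with degrees $r_1,\dots,r_i$, and $\nu_{bb'}$ is the number of edges between $b$ and $b'$. The third is hypercontractivity: a real polynomial $F$ of degree at most $m$ satisfies
\begin{equation}\label{eq:hyper}
\|F\|_{L^q}\le q^{m/2}\|F\|_{L^2}\qquad(q\ge2).
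\end{equation}

Observables are handled through sources. For $w\in\mathbb C^n$ with $|w_i|\le1$, let $V_L^w=V_L-\sum_iw_iO_{L,i}$. By Cauchy's formula,
\begin{equation}\label{eq:cauchy}
O_Le^{-V_L}=\partial_{w_1}\cdots\partial_{w_n}e^{-V_L^w}\Big|_{w=0}
=\int_{|w_1|=\dots=|w_n|=1}\frac{e^{-V_L^w}}{w_1\cdots w_n},
\end{equation}
where the integral is with respect to normalised Haar measure. The interaction $V_L^w$ has the same form as $V_L$, with the same $g_m$ and with complex $g_0,\dots,g_{m-1}$. \emph{All estimates for $V_L$ below are proved for such complex coefficients}, and they are uniform in $w$.

\subsection{Quasi-Monte Carlo integration}

Let $N$ be prime. Draw $\bz$ uniformly from $\{1,\dots,N-1\}^\Lambda$ and, independently, $\bD$ uniformly from $[0,1)^\Lambda$. The randomised lattice rule for $\E F=\int F\rd\gamma$ is
\[
Q_NF=\frac1N\sum_{j=0}^{N-1}F\Big(\Phi^{-1}\Big(\Big\{\frac{j\bz}{N}+\bD\Big\}\Big)\Big).
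\]
The fractional part $\{\cdot\}$ and the inverse normal distribution function $\Phi^{-1}$ act on each component. Every node has law $\gamma$, even for fixed $\bz$.

All integrands below are smooth with polynomially bounded derivatives. For $u\subseteq\Lambda$ let $\partial_u=\prod_{\lambda\in u}\partial/\partial y_\lambda$, and for $p,q,A\ge1$ define
\begin{equation}\label{eq:norm}
\tn{F}_{p,q,A}=\Big(\sum_{u\subseteq\Lambda}\big(A^{|u|}\|\partial_uF\|_{L^q}\big)^p\Big)^{1/p}.
\end{equation}
This norm is nonincreasing in $p$. The Leibniz rule and the inequalities of H\"older and Minkowski give
\begin{equation}\label{eq:algebra}
\tn{FF'}_{p,q,A}\le\tn{F}_{p,2q,A}\,\tn{F'}_{1,2q,A}.
\end{equation}

\section{Single level and multilevel QMC for field theory}\label{sec:alg}

The single level method applies $Q_N$ to the numerator and the denominator of \eqref{eq:ratio}.

\begin{theorem}[Single level]\label{thm:single}
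Let Assumption~\ref{asm} hold and let $\delta\in(0,1)$. There is a constant $C$ such that, for both regularisations, all $L\ge1$ and all primes $N$, the bound \eqref{eq:intro} holds and
\[
\mathbb P\Big(\Big|\frac{Q_N(O_Le^{-V_L})}{Q_N(e^{-V_L})}-S_L\Big|>N^{-1+\delta}\Big)\le CN^{-\delta/2}.
\]
In addition, for at least half of all generating vectors $\bz$, the root-mean-square error of $Q_N(O_Le^{-V_L})$ with respect to $\bD$ is at most $CN^{-1+\delta}$.
\end{theorem}

\begin{remark}
For $d=1$ the variances $v_L$ are bounded, so Wick ordering only changes the lower coefficients by bounded amounts. The theorem therefore covers the anharmonic and double-well oscillators of \cite{JLAGM14}, in the parametrisation \eqref{eq:frame}.
\end{remark}

For the multilevel method we use the momentum cutoff, and we assume that all $g_r$ and $f_i$ are trigonometric polynomials. The $\psi_\lambda$ then do not depend on $L$. The sequences $V_L$ and $O_L$ converge to the interaction $V$ and the observable $O$ of the continuum theory \cite{Sim74}, and $S=\E[Oe^{-V}]/\E[e^{-V}]$.

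Let $W_\ell=V_\ell-V_{\ell-1}$. By \eqref{eq:add},
\begin{equation}\label{eq:W}
W_\ell=\sum_{r=1}^m\frac1{r!}\int_\T U_{\ell,r}\,\wick{(\phi_\ell-\phi_{\ell-1})^r}\rd x,\qquad
U_{\ell,r}=\sum_{j=r}^m\frac{j!}{(j-r)!}\,g_j\,\wick{\phi_{\ell-1}^{\,j-r}} .
\end{equation}
Let $M_{\ell,i}$ be the integral of $W_\ell^i$ over the variables of level $\ell$ alone. By \eqref{eq:wick}, $M_{\ell,1}=0$ and
\begin{equation}\label{eq:M}
M_{\ell,i}=\sum_\nu\int_{\T^i}\prod_{b<b'}\frac{G_\ell(x_b-x_{b'})^{\nu_{bb'}}}{\nu_{bb'}!}\prod_{b=1}^iU_{\ell,\deg b}(x_b)\rd x_1\cdots\mathrm{d}x_i .
\end{equation}
The sum is over the finitely many loopless multigraphs on $\{1,\dots,i\}$ whose degrees lie between $1$ and $m$. For an integer $J\ge2$ put
\[
Y_\ell=\sum_{i=2}^{J-1}\frac{(-1)^i}{i!}M_{\ell,i}.
\]
We will see that $\E[e^{-V_{\ell-1}}Y_\ell]$ approximates the level difference $\E[e^{-V_\ell}-e^{-V_{\ell-1}}]$ to an order that grows with $J$.

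In each variable, the integrands in \eqref{eq:M} and in $V_\ell$ are trigonometric polynomials of degree less than $2^{\ell+c_0}$, for a fixed integer $c_0$. Their integrals are therefore equal to averages over the grid $\T_{\ell+c_0}$. Let $\widetilde Y_\ell$ be obtained from $Y_\ell$ by replacing $G_\ell(x)$ in these grid averages by zero whenever $2^\ell|x|>R$.

Given $\delta\in(0,1)$ and $\varepsilon\in(0,\frac12]$, we choose
\[
p=1+\frac\delta4,\qquad J=\Big\lceil\frac8\delta\Big\rceil,\qquad R=\varepsilon^{-\delta/(4dJ)} .
\]
Let $L_0\le L$ be the least integers with $2^{dJL_0/2}\ge\varepsilon^{-1}$ and $2^{dL}\ge\varepsilon^{-1}$. Let $N_*$ and $N_\ell$ be the least primes with $N_*\ge\varepsilon^{-p}$ and $N_\ell\ge(2^{d\ell}\varepsilon)^{-p}$. The multilevel estimator of $\E[e^{-V}]$ is
\begin{equation}\label{eq:ML}
\widehat I=Q_{N_*}\big(e^{-V_{L_0}}\big)+\sum_{\ell=L_0+1}^LQ_{N_\ell}\big(e^{-V_{\ell-1}}\widetilde Y_\ell\big).
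\end{equation}
To estimate $\E[Oe^{-V}]$, we form \eqref{eq:ML} with the coefficients of $V^w$ and let $\widehat I_O=\partial_{w_1}\cdots\partial_{w_n}\widehat I\,|_{w=0}$. An arithmetic operation, a uniform random number, and an evaluation of $\chi$, $\Phi^{-1}$ or an elementary function each count as one unit of cost.

\begin{theorem}[Multilevel]\label{thm:multi}
Let Assumption~\ref{asm} hold, with trigonometric polynomials $g_r$ and $f_i$. For every $\delta\in(0,1)$ there is a constant $C$ such that, for all $\varepsilon\in(0,\frac12]$,
\[
\E\big|\widehat I_O-\E[Oe^{-V}]\big|\le C\varepsilon\log^{mJ+1}(1/\varepsilon),\qquad\mathrm{cost}(\widehat I_O)\le C\varepsilon^{-1-\delta}.
\]
\end{theorem}

\begin{corollary}\label{cor:cost}
Under the same hypotheses, for every $\delta>0$ and all $\varepsilon,\eta\in(0,\frac12]$, the continuum expectation $S$ can be computed with error at most $\varepsilon$, with probability at least $1-\eta$, at cost $O(\varepsilon^{-1-\delta}\log(1/\eta))$.
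\end{corollary}

These results are proved in Section~\ref{sec:err}.

\section{Stochastic regularity}\label{sec:reg}

The term $u=\emptyset$ in the next theorem is Nelson's stability bound \cite{Nel66}. The theorem extends that bound to all mixed first derivatives, in a summable form.

\begin{theorem}\label{thm:reg}
For both regularisations, and for all $p>1$ and $q,A\in[1,\infty)$,
\[
\sup_{L\ge1}\ \sup_{|w_i|\le1}\ \tn{e^{-V_L^w}}_{p,q,A}<\infty .
\]
\end{theorem}

The difficulty is that \eqref{eq:norm} takes the $L^q$ norm of each derivative before summing. Different derivatives may be large on different field configurations. We therefore cover $\R^\Lambda$ by countably many sets on each of which all derivatives have deterministic bounds. These sets are translates of pieces of the box
\[
\calB=\{y\in\R^\Lambda:|y_\lambda|\le\theta_\lambda\ \text{for all }\lambda\},\qquad\theta_\lambda=\ell+1\ \text{ for }\lambda\in\Lambda_\ell .
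\]

For $\sigma\in(0,1)$ and a function $f$ on $D$, let
\[
\calD f(x)=|f(x)|+\int_{z\ne0}\frac{|f(x+z)-f(x)|}{|z|^{d+\sigma}}\rd\mu(z),\qquad\|f\|_{(\sigma)}=\int\calD f\rd\mu .
\]
Define the dual norm $\|f'\|_{(-\sigma)}=\sup\{|\int ff'\rd\mu|:\|f\|_{(\sigma)}\le1\}$. We measure the size of all Wick powers by the single quantity
\[
X(y)=\max_{0\le r\le m}\big\|\wick{\phi_L^r}\big\|_{(-\sigma)} .
\]
The term $r=0$ shows that $X\ge1$. Inside the box, $X$ has very thin tails.

\begin{lemma}\label{lem:small}
For all $\sigma\in(0,1)$ and $K>0$ there is a constant $C$ such that
\[
\gamma\big(\calB\cap\{X\ge t\}\big)\le Ce^{-t^K}\qquad\text{for all }t\ge1 .
\]
\end{lemma}

The second lemma describes the effect of a translation. For $a\in\R^\Lambda$ with Euclidean norm $|a|$, put
\[
h_a=\sum_\lambda a_\lambda\psi_\lambda,\qquad\calE(a)=1+\|h_a\|_m^m+|a|^2 .
\]
Fix a total order on $\Lambda$ in which the level is nondecreasing. A \emph{block} is a set $B\subseteq\Lambda$ with $1\le|B|\le m$.

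\begin{lemma}\label{lem:shift}
Let $1<p<m/(m-1)$. There are $\sigma,\alpha\in(0,1)$, depending only on $p$ and $m$, and numbers $b_B(a)\ge0$, such that for all $y,a\in\R^\Lambda$ and all blocks $B$,
\begin{align}
\operatorname{Re}V_L(y+a)&\ge g_m\|h_a\|_m^m-CX(y)\calE(a)^\alpha,\label{eq:s1}\\
|\partial_BV_L(y+a)|&\le X(y)\,b_B(a),\label{eq:s2}\\
\sum_{\lambda\in\Lambda}\Big(\sum_{B:\,\max B=\lambda}b_B(a)\Big)^p&\le C\calE(a)^\alpha.\label{eq:s3}
\end{align}
\end{lemma}

Both lemmas are proved in the appendix. The restriction $p>1$ enters in \eqref{eq:s3}. The inner sum is roughly of size $2^{-d\ell}$ on level $\ell$, and that level has $2^{d\ell}$ indices. The third lemma passes from blocks to arbitrary sets of variables.

\begin{lemma}\label{lem:part}
Given numbers $b_B\ge0$, let $\beta_\lambda=\sum_{B:\,\max B=\lambda}b_B$. Let $\Gamma_u=\sum_\pi\prod_{B\in\pi}b_B$, where $\pi$ runs over the partitions of $u$ into blocks, and let $\Gamma_\emptyset=1$. Then, for $p,A\ge1$,
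\[
\sum_{u\subseteq\Lambda}\big(A^{|u|}\Gamma_u\big)^p\le\exp\Big((2A)^{mp}\sum_\lambda\beta_\lambda^p\Big).
\]
\end{lemma}

\begin{proof}
Write $\Gamma_u=\sum_{T\subseteq u}\Gamma_{u,T}$, where $\Gamma_{u,T}$ collects the partitions whose set of block maxima is $T$. Then $\Gamma_{u,T}=0$ unless $|u|\le m|T|$. Such a partition, and with it $u$, is determined by choosing one block with maximum $\lambda$ for each $\lambda\in T$. Hence $\sum_u\Gamma_{u,T}\le\prod_{\lambda\in T}\beta_\lambda$. Since $\Gamma_u^p\le2^{p|u|}\sum_T\Gamma_{u,T}^p$, we obtain
\[
\sum_u\big(A^{|u|}\Gamma_u\big)^p\le\sum_T(2A)^{mp|T|}\Big(\sum_u\Gamma_{u,T}\Big)^p\le\prod_\lambda\big(1+(2A)^{mp}\beta_\lambda^p\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
We may assume that $p<m/(m-1)$. Take $\sigma$ and $\alpha$ from Lemma~\ref{lem:shift}, let $K=p/(1-\alpha)$, and omit $w$ from the notation. Define
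\[
\mathcal A=\prod_{\lambda\in\Lambda}2\theta_\lambda\Z,\qquad\calB_t=\calB\cap\{t\le X<t+1\}\quad(t=1,2,\dots).
\]
The sets $a+\calB_t$, with $a\in\mathcal A$ and $t\ge1$, cover $\R^\Lambda$.

We first bound their measure. If $y\in\calB$ and $a_\lambda\neq0$, then
\[
|y_\lambda+a_\lambda|\ge|a_\lambda|/2\ge\theta_\lambda\ge|y_\lambda| .
\]
Thus the translation does not increase the Gaussian density, and $\gamma(a+\calB_t)\le\gamma(\calB_t)$. The one-sided Gaussian tail bound in each coordinate with $a_\lambda\ne0$ gives $\gamma(a+\calB)\le e^{-|a|^2/8}$. We take the geometric mean of these two estimates and use Lemma~\ref{lem:small} with the exponent $K+1$:
\begin{equation}\label{eq:measure}
\gamma(a+\calB_t)\le C\exp\Big(-\frac{|a|^2}{16}-\frac{t^{K+1}}2\Big).
\end{equation}

Next, since $V_L$ has degree $m$, the chain rule gives
\[
\partial_ue^{-V_L}=e^{-V_L}\sum_\pi\prod_{B\in\pi}(-\partial_BV_L),
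\]
summed over the partitions of $u$ into blocks. Let $\Gamma_u(a,t)$ be formed as in Lemma~\ref{lem:part} from the numbers $(t+1)b_B(a)$. By \eqref{eq:s1} and \eqref{eq:s2}, on $a+\calB_t$ we have
\[
|\partial_ue^{-V_L}|\le\exp\big(-g_m\|h_a\|_m^m+Ct\,\calE(a)^\alpha\big)\,\Gamma_u(a,t).
\]
Apply the triangle inequality, first in $L^q(\gamma)$ and then in $\ell^p$. Lemma~\ref{lem:part} and \eqref{eq:s3} then yield
\[
\tn{e^{-V_L}}_{p,q,A}\le\sum_{a\in\mathcal A}\sum_{t\ge1}\gamma(a+\calB_t)^{1/q}\exp\big(-g_m\|h_a\|_m^m+Ct^p\calE(a)^\alpha\big).
\]
Because $\alpha<1$, Young's inequality gives $Ct^p\calE^\alpha\le\min\{g_m,\frac1{32q}\}\,\calE+C't^K$. Together with \eqref{eq:measure}, this shows that
\[
\tn{e^{-V_L}}_{p,q,A}\le C\sum_{a\in\mathcal A}e^{-|a|^2/(32q)}\ \sum_{t\ge1}\exp\Big(C't^K-\frac{t^{K+1}}{2q}\Big).
\]
The sum over $t$ converges. The sum over $a$ factorises over $\lambda$, and is at most
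\[
\exp\Big(2\sum_{\ell=0}^\infty2^{d\ell}\sum_{j=1}^\infty e^{-j^2(\ell+1)^2/(8q)}\Big)<\infty .
\]
Neither bound depends on $L$.
\end{proof}

\section{Error analysis}\label{sec:err}

\subsection{Estimating the quadrature error}

The following bound uses the classical averaging argument over generating vectors, which also underlies the construction-free rules of \cite{GL22,YDW25}. We give the proof because we need it for the norm \eqref{eq:norm}.

\begin{proposition}\label{prop:qmc}
For each $p\in(1,2]$ there are $q$ and $A$, depending only on $p$, such that for all primes $N$,
\[
\E_{\bz}\Big[\big(\E_{\bD}|Q_NF-\E F|^2\big)^{p/2}\Big]\le\frac3N\,\tn{F}_{p,q,A}^p .
\]
In particular, $\E|Q_NF-\E F|\le3N^{-1/p}\tn{F}_{p,q,A}$.
\end{proposition}

\begin{proof}
Choose $q<\infty$ whose conjugate exponent satisfies $q'<p$. Let $\widehat F(\bk)$, $\bk\in\Z^\Lambda$, be the Fourier coefficients of $F\circ\Phi^{-1}$ on the unit cube, and let $u$ be the support of $\bk$. We integrate by parts once in each variable of $u$, using the primitive of $e^{-2\pi\ri kt}$ that vanishes at $0$ and $1$. The boundary terms vanish, since $F$ grows at most polynomially. This gives
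\[
\widehat F(\bk)=\int_{(0,1)^\Lambda}(\partial_uF)(\Phi^{-1}(\boldsymbol t))\prod_{\lambda\in u}\varrho_{k_\lambda}(t_\lambda)\rd\boldsymbol t,\qquad
\varrho_k(t)=\frac{e^{-2\pi\ri kt}-1}{2\pi\ri k\,\Phi'(\Phi^{-1}(t))}.
\]
Put $\bar t=\min(t,1-t)$. The function $\Phi'\circ\Phi^{-1}$ is concave, so it is at least $\bar t/2$. Hence $|\varrho_k(t)|\le2\min\{1,(|k|\bar t\,)^{-1}\}$, and
\[
\|\varrho_k\|_{L^{q'}(0,1)}\le2(2q/|k|)^{1/q'}\le4q\,|k|^{-1/q'} .
\]
By H\"older's inequality,
\[
|\widehat F(\bk)|\le\|\partial_uF\|_{L^q}\prod_{\lambda\in u}4q\,|k_\lambda|^{-1/q'} .
\]
Let $A=4q\big(2\sum_{j\ge1}j^{-p/q'}\big)^{1/p}$. Summing the last bound gives
\[
\sum_{\bk}|\widehat F(\bk)|^p\le\tn{F}_{p,q,A}^p,\qquad
\sum_{0\ne\bk\in N\Z^\Lambda}|\widehat F(\bk)|^p\le\frac1N\tn{F}_{p,q,A}^p .
\]
By Parseval's identity, $\E_{\bD}|Q_NF-\E F|^2$ is the sum of $|\widehat F(\bk)|^2$ over all $\bk\ne0$ with $\bk\cdot\bz\equiv0\pmod N$. Since $p\le2$, its power $p/2$ is at most the corresponding sum of $|\widehat F(\bk)|^p$. If $\bk\notin N\Z^\Lambda$, the congruence holds with probability at most $1/(N-1)\le2/N$. This proves the first claim, and the second follows from Jensen's inequality.
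\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Take $1/p=1-\delta/2$. By \eqref{eq:cauchy} and Theorem~\ref{thm:reg}, $\tn{O_Le^{-V_L}}_{p,q,A}\le C$. Proposition~\ref{prop:qmc} gives \eqref{eq:intro} with $\delta/2$ in place of $\delta$. With Markov's inequality it also gives the statement on generating vectors.

Let $\rho_1$ and $\rho_0$ be the absolute errors in the numerator and the denominator of \eqref{eq:ratio}. For real coefficients, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\E e^{-V_L}\ge e^{-\E V_L}=\exp\Big(-\int g_0\rd\mu\Big)\ge c,
\end{equation}
and so $|S_L|\le C$. If $\rho_0\le c/2$, the error in the ratio is therefore at most $C(\rho_0+\rho_1)$. An error larger than $N^{-1+\delta}$ thus forces $\rho_0+\rho_1\ge c'N^{-1+\delta}$. By Markov's inequality, this has probability at most $CN^{-\delta/2}$.
\end{proof}

\subsection{Estimating the level corrections}

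From now on we work in the setting of Theorem~\ref{thm:multi}, and we write $I_\ell=\E e^{-V_\ell}$. The increment $W_\ell$ is only of size $2^{-d\ell/2}$. After the variables of level $\ell$ have been integrated out, however, the correction and all its mixed derivatives are of size $2^{-d\ell}$, up to powers of $\ell$.

\begin{theorem}\label{thm:level}
Fix $J\ge2$, $p>1$, $q,A\in[1,\infty)$ and $K>0$. For all $\ell\ge2$ and $R\ge1$,
\begin{align}
\tn{e^{-V_{\ell-1}}Y_\ell}_{p,q,A}&\le C\ell^{mJ}2^{-d\ell},\label{eq:l1}\\
\big|I_\ell-I_{\ell-1}-\E[e^{-V_{\ell-1}}Y_\ell]\big|&\le C\ell^{mJ}2^{-dJ\ell/2},\label{eq:l2}\\
\E\big|e^{-V_{\ell-1}}(Y_\ell-\widetilde Y_\ell)\big|&\le C\ell^{mJ}R^{-K}.\label{eq:l3}
\end{align}
\end{theorem}

\begin{proof}
If $u$ consists of indices of level below $\ell$ and $|u|\le r$, then
\[
\partial_u\wick{\phi_{\ell-1}(x)^r}=\frac{r!}{(r-|u|)!}\,\wick{\phi_{\ell-1}(x)^{r-|u|}}\prod_{\lambda\in u}\psi_\lambda(x).
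\]
All other mixed derivatives vanish. The sum of $|\psi_\lambda(x)|$ over these levels is at most $C\ell$, and so is the variance of $\phi_{\ell-1}(x)$. Hence, for every finite $q$,
\begin{equation}\label{eq:U}
\sup_x\tn{U_{\ell,r}(x)}_{1,q,A}\le C\ell^m .
\end{equation}
Each graph in \eqref{eq:M} has at least one edge. By \eqref{eq:G}, the integral of the product of its factors $|G_\ell|$ is at most $C2^{-d\ell}$. Minkowski's inequality, \eqref{eq:algebra} and \eqref{eq:U} give
\[
\tn{M_{\ell,i}}_{1,q,A}\le C\ell^{mi}2^{-d\ell}.
\]
Now \eqref{eq:l1} follows from \eqref{eq:algebra} and Theorem~\ref{thm:reg}.

In the same way, \eqref{eq:W} and \eqref{eq:wick} give $\E|W_\ell|^2\le C\ell^{2m}2^{-d\ell}$. By \eqref{eq:hyper}, applied to the real and imaginary parts,
\begin{equation}\label{eq:Wq}
\|W_\ell\|_{L^q}\le C\ell^m2^{-d\ell/2}.
\end{equation}
Taylor's formula with integral remainder yields
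\[
\Big|e^{-V_\ell}-e^{-V_{\ell-1}}\sum_{i=0}^{J-1}\frac{(-W_\ell)^i}{i!}\Big|\le\frac{|W_\ell|^J}{J!}\big(|e^{-V_{\ell-1}}|+|e^{-V_\ell}|\big).
\]
We take expectations, integrating first over the variables of level $\ell$ and using $M_{\ell,1}=0$. The Cauchy--Schwarz inequality, \eqref{eq:Wq} and Theorem~\ref{thm:reg} then give \eqref{eq:l2}.

Finally, by \eqref{eq:G} the truncation changes each bounded factor $G_\ell$ by at most $C_KR^{-K}$. So $\|Y_\ell-\widetilde Y_\ell\|_{L^2}\le C\ell^{mJ}R^{-K}$ by \eqref{eq:U}, and \eqref{eq:l3} follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Final error bound and cost}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
By \eqref{eq:Wq}, $V_\ell$ converges in every $L^q$. The weights $e^{-V_\ell}$ are bounded in $L^2$, so $I_\ell\to\E e^{-V}$. For $J=2$ we have $Y_\ell=0$, and summing \eqref{eq:l2} over $\ell>L$ gives
\[
|\E e^{-V}-I_L|\le CL^{2m}2^{-dL}\le CL^{2m}\varepsilon .
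\]
Now take $J$ as in Section~\ref{sec:alg}. By \eqref{eq:l2} and the choice of $L_0$,
\[
\Big|I_L-I_{L_0}-\sum_{\ell=L_0+1}^L\E[e^{-V_{\ell-1}}Y_\ell]\Big|\le CL^{mJ}2^{-dJL_0/2}\le CL^{mJ}\varepsilon .
\]
By Proposition~\ref{prop:qmc} and Theorem~\ref{thm:reg}, the mean quadrature error for $e^{-V_{L_0}}$ is at most $CN_*^{-1/p}\le C\varepsilon$. By \eqref{eq:l1}, the mean quadrature error for $e^{-V_{\ell-1}}Y_\ell$ is at most
\[
CN_\ell^{-1/p}\ell^{mJ}2^{-d\ell}\le CL^{mJ}\varepsilon .
\]
Each node has law $\gamma$. Therefore \eqref{eq:l3}, with $K=4dJ/\delta$, shows that replacing $Y_\ell$ by $\widetilde Y_\ell$ adds at most $CL^{mJ}\varepsilon$ on each level. Altogether,
\[
\E|\widehat I-\E e^{-V}|\le CL^{mJ+1}\varepsilon,\qquad L\le C\log(1/\varepsilon).
\]
This holds for $V^w$, uniformly in $w$. Cauchy's formula \eqref{eq:cauchy} applies to both $e^{-V^w}$ and $\widehat I$, so the same bound holds for $\widehat I_O$ by Fubini's theorem.

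It remains to count operations. On level $\ell$, the grid values of the field and of the $U_{\ell,r}$ cost $O(\ell2^{d\ell})$ per node. Each truncated grid average in \eqref{eq:M} factorises over the connected components of its graph. A component with $i\le J$ vertices has $O(2^{d\ell}R^{d(i-1)})$ nonzero terms, which can be enumerated along a spanning tree. One node therefore costs $O(L2^{d\ell}R^{dJ})$.

By Bertrand's postulate, $N_*\le C\varepsilon^{-p}$ and $N_\ell2^{d\ell}\le C\varepsilon^{-p}$ for $\ell\le L$. Also $2^{dL_0}\le C\varepsilon^{-2/J}$. The total cost is thus at most
\[
CL\,\varepsilon^{-p-2/J}+CL^2\varepsilon^{-p}R^{dJ}\le CL^2\varepsilon^{-1-\delta/2}\le C\varepsilon^{-1-\delta}.
\]
Computing the $G_\ell$ by FFT and finding the primes by a sieve fit within this bound. The derivative in $w$ is obtained by computing in the algebra $\R[w]/(w_1^2,\dots,w_n^2)$, which multiplies the cost by a constant.
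\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cost}]
Apply Theorem~\ref{thm:multi} to the numerator and the denominator of $S$, with a smaller $\delta$ and with tolerance $c\,\varepsilon/\log^{mJ+1}(1/\varepsilon)$. For small $c$, the lower bound \eqref{eq:jensen} and Markov's inequality show that the ratio has error at most $\varepsilon$ with probability at least $3/4$. The median of $O(\log(1/\eta))$ independent runs fails with probability at most $\eta$.
\end{proof}

\section{Conclusion}

For polynomial scalar field theories on a two-dimensional torus, randomised lattice rules converge at a rate arbitrarily close to $N^{-1}$, at any coupling and uniformly in the lattice spacing. Integrating out each fine scale to a fixed order turns this rate into a total cost of $O(\varepsilon^{-1-\delta})$ for the continuum theory.

Two restrictions remain. The method reweights the free field, so its constants must be expected to grow exponentially with the volume. This agrees with the loss of efficiency at large time extent reported in \cite{AGHJLV16}. The method also does not extend as it stands to $\phi^4_3$, whose measure is singular with respect to the free field. In both cases one would need a change of variables that already contains part of the interaction.

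\begin{thebibliography}{99}\small

\bibitem{AGHJLV16} A.~Ammon, A.~Genz, T.~Hartung, K.~Jansen, H.~Le\"ovey and J.~Volmer. On the efficient numerical solution of lattice systems with low-order couplings. \emph{Comput. Phys. Commun.} 198, 2016.

\bibitem{BCDM17} M.~Bachmayr, A.~Cohen, R.~DeVore and G.~Migliorati. Sparse polynomial approximation of parametric elliptic PDEs. Part II: lognormal coefficients. \emph{ESAIM Math. Model. Numer. Anal.} 51, 2017.

\bibitem{BG20} N.~Barashkov and M.~Gubinelli. A variational method for $\Phi^4_3$. \emph{Duke Math. J.} 169, 2020.

\bibitem{BF82} G.~Battle and P.~Federbush. A phase cell cluster expansion for Euclidean field theories. \emph{Ann. Physics} 142, 1982.

\bibitem{BCG78} G.~Benfatto, M.~Cassandro, G.~Gallavotti, F.~Nicol\`o, E.~Olivieri, E.~Presutti and E.~Scacciatelli. Some probabilistic techniques in field theory. \emph{Comm. Math. Phys.} 59, 1978.

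\bibitem{DKS13} J.~Dick, F.~Y.~Kuo and I.~H.~Sloan. High-dimensional integration: the quasi-Monte Carlo way. \emph{Acta Numer.} 22, 2013.

\bibitem{FJ85} M.~Frazier and B.~Jawerth. Decomposition of Besov spaces. \emph{Indiana Univ. Math. J.} 34, 1985.

\bibitem{Gil08} M.~B.~Giles. Multilevel Monte Carlo path simulation. \emph{Oper. Res.} 56, 2008.

\bibitem{GW09} M.~B.~Giles and B.~J.~Waterhouse. Multilevel quasi-Monte Carlo path simulation. In \emph{Advanced Financial Modelling}, De Gruyter, 2009.

\bibitem{GL22} T.~Goda and P.~L'Ecuyer. Construction-free median quasi-Monte Carlo rules for function spaces with unspecified smoothness and general weights. \emph{SIAM J. Sci. Comput.} 44, 2022.

\bibitem{HJKLNS21} T.~Hartung, K.~Jansen, F.~Y.~Kuo, H.~Le\"ovey, D.~Nuyens and I.~H.~Sloan. Lattice meets lattice: application of lattice cubature to models in lattice gauge theory. \emph{J. Comput. Phys.} 443, 2021.

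\bibitem{HS19} L.~Herrmann and C.~Schwab. QMC integration for lognormal-parametric, elliptic PDEs: local supports and product weights. \emph{Numer. Math.} 141, 2019.

\bibitem{JLAGM14} K.~Jansen, H.~Leovey, A.~Ammon, A.~Griewank and M.~M\"uller-Preussker. Quasi-Monte Carlo methods for lattice systems: a first look. \emph{Comput. Phys. Commun.} 185, 2014.

\bibitem{JMS20} K.~Jansen, E.~H.~M\"uller and R.~Scheichl. Multilevel Monte Carlo for quantum mechanics on a lattice. arXiv:2008.03090, 2020.

\bibitem{Jan97} S.~Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\bibitem{KSS15} F.~Y.~Kuo, C.~Schwab and I.~H.~Sloan. Multi-level quasi-Monte Carlo finite element methods for a class of elliptic PDEs with random coefficients. \emph{Found. Comput. Math.} 15, 2015.

\bibitem{Nel66} E.~Nelson. A quartic interaction in two dimensions. In \emph{Mathematical Theory of Elementary Particles}, MIT Press, 1966.

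\bibitem{ODY26} D.~Ouyang, J.~Dick and Z.~Ye. Randomly shifted lattice rules for SDEs with constant diffusion: error bounds uniform in time discretization and dimension. arXiv:2611.07424, 2026.

\bibitem{PWW00} L.~Plaskota, G.~W.~Wasilkowski and H.~Wo\'zniakowski. A new algorithm and worst case complexity for Feynman--Kac path integration. \emph{J. Comput. Phys.} 164, 2000.

\bibitem{Sim74} B.~Simon. \emph{The $P(\phi)_2$ Euclidean (Quantum) Field Theory}. Princeton University Press, 1974.

\bibitem{SKCJN26} A.~Singha, J.~Kauffmann, E.~Cellini, K.~Jansen and S.~Nakajima. Scalable generative sampling and multilevel estimation for lattice field theories near criticality. arXiv:2604.10209, 2026.

\bibitem{YDW25} Z.~Ye, J.~Dick and X.~Wang. A median QMC method for unbounded integrands over $\R^s$ in weighted unanchored Sobolev spaces. arXiv:2503.05334, 2025.

\end{thebibliography}

\appendix
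\section{Proofs of the small field and translation estimates}

\begin{proof}[Proof of Lemma~\ref{lem:small} (small fields)]
Let $\Pi_i$ be the operator that averages over the half-open dyadic cubes of side $2^{-i}$. On the lattice we only use $i\le L$, and $\Pi_L$ is the identity. Each cube has measure $2^{-di}$, so
\[
\|f-\Pi_if\|_1\le2^{di}\int\!\!\int_{|z|\le2^{-i}}|f(x+z)-f(x)|\rd\mu(z)\rd\mu(x)\le2^{-\sigma i}\|f\|_{(\sigma)}.
\]
Expanding $f=\Pi_0f+\sum_{i\ge1}\Pi_i(f-\Pi_{i-1}f)$, we find for bounded $f'$ that
\begin{equation}\label{eq:haar}
\|f'\|_{(-\sigma)}\le2\sum_{i\ge0}2^{-\sigma i}\|\Pi_if'\|_\infty .
\end{equation}

Fix $1\le r\le m$ and $0\le j<L$, and let $\Theta=\wick{\phi_L^r}-\wick{\phi_j^r}$. With $G_{\le j}=\sum_{\ell\le j}G_\ell$, formula \eqref{eq:wick} gives
\[
\E[\Theta(x)\Theta(x')]=r!\,(G_{\le L}^r-G_{\le j}^r)(x-x').
\]
Put $s=2d/\sigma$. By H\"older's inequality and \eqref{eq:G},
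\[
\|G_{\le L}^r-G_{\le j}^r\|_s\le r\Big(\sum_{\ell>j}\|G_\ell\|_{rs}\Big)\Big(\sum_{\ell\ge0}\|G_\ell\|_{rs}\Big)^{r-1}\le C2^{-\sigma j/(2m)}.
\]
By H\"older's inequality again, the average of $\Theta$ over a cube of side $2^{-i}$ has variance at most
\[
C2^{di/s}2^{-\sigma j/(2m)}=C2^{\sigma i/2}2^{-\sigma j/(2m)} .
\]
There are $2^{di}$ such cubes. For $q\ge4d/\sigma$, taking the maximum over them costs at most a factor $2^{di/q}\le2^{\sigma i/4}$ in $L^q$. Hence \eqref{eq:hyper} and \eqref{eq:haar} give
\[
\big\|\,\|\Theta\|_{(-\sigma)}\big\|_{L^q}\le Cq^{m/2}2^{-\sigma j/(4m)}\sum_{i\ge0}2^{-\sigma i/2}\le Cq^{m/2}2^{-\sigma j/(4m)}.
\]
Apply Markov's inequality with $q=c2^{\sigma j/(2m^2)}$ for a small $c$. Enlarging $C$ to cover the finitely many $j$ with $q<4d/\sigma$, we obtain
\[
\gamma\big(\|\Theta\|_{(-\sigma)}>1\big)\le C\exp\big(-c2^{\sigma j/(2m^2)}\big).
\]

On $\calB$, Lemma~\ref{lem:frame} gives $|\phi_j|\le C(j+1)^2$. Therefore
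\[
\|\wick{\phi_j^r}\|_{(-\sigma)}\le\|\wick{\phi_j^r}\|_\infty\le C(j+1)^{2m}\qquad(0\le j\le L).
\]
Combining the last two estimates, we find a constant $C_1$ such that
\[
\gamma\big(\calB\cap\{X>C_1(j+1)^{2m}\}\big)\le C\exp\big(-c2^{\sigma j/(2m^2)}\big).
\]
This holds for all $j\ge0$, since the set is empty for $j\ge L$. For large $t$ we take $j$ of order $t^{1/(2m)}$. The resulting bound is smaller than $C_Ke^{-t^K}$ for every $K$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shift} (translations)]
Since $p(m-1)<m$, we can choose $\vartheta\in(0,1)$ so small that
\[
\alpha:=p\Big(\frac{m-1-\vartheta}m+\frac\vartheta2\Big)<1 .
\]
Put $\sigma=\min\{\frac\vartheta{4m},\frac{p-1}{2p}\}$. Write $h=h_a$ and $\tau_zf=f(\cdot+z)$. By dyadic decomposition, uniformly in $L$ and with $z=0$ excluded,
\begin{equation}\label{eq:shell}
\int|z|^{\vartheta/(2m)-d-\sigma}\rd\mu(z)\le C,\qquad\int\frac{\min(1,2^\ell|z|)}{|z|^{d+\sigma}}\rd\mu(z)\le C2^{\sigma\ell}.
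\end{equation}
We also use the product estimate
\begin{equation}\label{eq:prod}
\|ff'\|_{(\sigma)}\le\int\calD f\,\calD f'\rd\mu .
\end{equation}
To see it, write $\tau_z(ff')-ff'=f\,(\tau_zf'-f')+\tau_zf'\,(\tau_zf-f)$, and substitute $(x,z)\mapsto(x+z,-z)$ in the integral of the second term.

\emph{Step 1: powers of $h$.} By Jensen's inequality, \eqref{eq:e} and $m\ge2$,
\[
\Big\|\sum_{\lambda\in\Lambda_\ell}|a_\lambda|e_\lambda\Big\|_m\le C2^{-d\ell/m}\Big(\sum_\lambda|a_\lambda|^m\Big)^{1/m}\le C2^{-\ell/m}|a| .
\]
We sum over the levels, using \eqref{eq:psi} and $\min(1,t)\le t^{1/(2m)}$. This gives
\[
\|h\|_m\le C|a|,\qquad\|\tau_zh-h\|_m\le C|z|^{1/(2m)}|a| .
\]
Let $1\le i\le m-1$. Then $p\le m/i$, and H\"older's inequality gives
\[
\|\tau_z(h^i)-h^i\|_p\le i\|h\|_m^{i-1}\|\tau_zh-h\|_m\le C\|h\|_m^{i-\vartheta}|a|^\vartheta|z|^{\vartheta/(2m)}.
\]
In the last step we interpolated with the bound $\|\tau_zh-h\|_m\le2\|h\|_m$. Likewise $\|h^i\|_p\le C\|h\|_m^{i-\vartheta}|a|^\vartheta$. Minkowski's inequality and \eqref{eq:shell} yield $\|\calD(h^i)\|_p\le C\|h\|_m^{i-\vartheta}|a|^\vartheta$. Hence the function $H=\sum_{i=0}^{m-1}\calD(h^i)$ satisfies $H\ge1$ and
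\begin{equation}\label{eq:H}
\|H\|_1\le\|H\|_p^p\le C\calE(a)^\alpha .
\end{equation}

\emph{Step 2: proof of \eqref{eq:s1} and \eqref{eq:s2}.} By \eqref{eq:add}, with $\phi_L$ evaluated at $y$,
\begin{equation}\label{eq:expand}
V_L(y+a)=\sum_{r=0}^m\sum_{i=0}^r\binom ri\int g_rh^i\,\wick{\phi_L^{r-i}}\rd\mu .
\end{equation}
The term $i=r=m$ equals $g_m\|h\|_m^m$. Every other term has $i\le m-1$. Since $g_r$ is Lipschitz, $\calD g_r\le C$. By \eqref{eq:prod}, such a term is at most $CX(y)\|H\|_1$ in absolute value. Together with \eqref{eq:H}, this proves \eqref{eq:s1}.

Let $\psi_B=\prod_{\lambda\in B}\psi_\lambda$. Differentiating \eqref{eq:expand} in $y$ shows that $\partial_BV_L(y+a)$ is a linear combination, with bounded coefficients, of the integrals
\[
\int g_r\psi_Bh^i\,\wick{\phi_L^{\,r-|B|-i}}\rd\mu,\qquad0\le i\le r-|B|\le m-1 .
\]
By \eqref{eq:prod}, the bound \eqref{eq:s2} therefore holds with
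\[
b_B(a)=C\sum_{r=0}^m\int\calD(g_r\psi_B)\,H\rd\mu .
\]

\emph{Step 3: proof of \eqref{eq:s3}.} Let $\max B=\lambda\in\Lambda_\ell$. All elements of $B$ have level at most $\ell$. We change one factor of $g_r\psi_B$ at a time and use \eqref{eq:psi}:
\[
|\tau_z(g_r\psi_B)-g_r\psi_B|\le C\min(1,2^\ell|z|)\prod_{\lambda'\in B}(e_{\lambda'}+\tau_ze_{\lambda'}).
\]
Also $|g_r\psi_B|\le C\prod_{\lambda'\in B}e_{\lambda'}$. By \eqref{eq:e}, summing over the at most $m-1$ other elements of $B$ produces a factor $C(\ell+1)^{m-1}$. With \eqref{eq:shell} we obtain
\[
\sum_{B:\,\max B=\lambda}\calD(g_r\psi_B)\le C(\ell+1)^{m-1}2^{\sigma\ell}\,\widetilde e_\lambda,
\]
where
\[
\widetilde e_\lambda=e_\lambda+2^{-\sigma\ell}\int\frac{\min(1,2^\ell|z|)}{|z|^{d+\sigma}}\,\tau_ze_\lambda\rd\mu(z).
\]
By \eqref{eq:shell}, the functions $\widetilde e_\lambda$ again satisfy both bounds in \eqref{eq:e}. H\"older's inequality therefore gives
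\[
\sum_{\lambda\in\Lambda_\ell}\Big(\int\widetilde e_\lambda H\rd\mu\Big)^p
\le\sum_{\lambda\in\Lambda_\ell}\|\widetilde e_\lambda\|_1^{p-1}\int\widetilde e_\lambda H^p\rd\mu\le C2^{-d\ell(p-1)}\|H\|_p^p .
\]
The left-hand side of \eqref{eq:s3} is thus at most
\[
C\|H\|_p^p\sum_{\ell=0}^\infty(\ell+1)^{p(m-1)}\,2^{-\ell(d(p-1)-\sigma p)} .
\]
The series converges because $\sigma p\le(p-1)/2$, and \eqref{eq:H} completes the proof.
\end{proof}

\end{document}
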